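\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{Conics, quadrics and the classification of $2^n$-rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every $n$ we classify the $2^n$-rational maps that have the same functional form as all their companion maps. The irreducible ones come from $n$ conics in $\CP^n$ and are given by an explicit determinant; the others are towers of such maps. For $n\ge3$ the irreducible maps have $2n^2-3n$ moduli, against at most $3n-2$ for the family of Kassotakis, Nieszporski and Damianou. Without any symmetry assumption, we show that the maps of subclass $[2:\dots:2]$ come from $n$ quadrics of rank four in $\CP^{2n}$ and have $4n^2-7n$ moduli. This description extends to a whole subclass $[d_1:\dots:d_n]$ exactly when at most two of the $d_j$ equal $1$.
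\end{abstract}

\section{Introduction}

In his work on set-theoretical solutions of the Yang--Baxter equation, Etingof \cite{E} singled out the birational maps $(x,y)\mapsto(X,Y)$ whose graph also defines a birational map $(X,y)\mapsto(x,Y)$. Adler, Bobenko and Suris \cite{ABS} called them \emph{quadrirational} and classified them on $\CP^1\times\CP^1$. Apart from triangular maps there are three subclasses, $[1:1]$, $[1:2]$ and $[2:2]$. Up to M\"obius transformations of the four variables, a map of subclass $[2:2]$ comes from two plane conics: one joins a point of each conic by a line and takes the two remaining intersection points.

Kassotakis, Nieszporski and Damianou \cite{KND} extended the notion to $n$ variables, under the name \emph{$2^n$-rational maps}. They speak of the \emph{narrow sense} when all companion maps are given by the same formulas. Using Tsuda's generalisation \cite{T} of the QRT map \cite{QRT}, they proved that
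\begin{equation}\label{knd}
X_i=\frac1{x_i}\,\frac{\beta_i-\delta_iH}{\alpha_i-\gamma_iH},\qquad
H=\frac{\alpha_0+\sum_j(\alpha_jx_j+\beta_j/x_j)}{\gamma_0+\sum_j(\gamma_jx_j+\delta_j/x_j)}
\end{equation}
is $2^n$-rational in the narrow sense. For $n=3$ the notion was later used to construct entwining tetrahedron maps \cite{K}. We know of no earlier classification for any $n\geq3$.

Here we find all $2^n$-rational maps in the narrow sense, with no genericity assumption (Theorem \ref{narrow}). Their building blocks are the maps
\begin{equation}\label{conic}
X_i=\frac1{x_i}\,
\frac{\det\big({\bf q}_1(x_1),\dots,{\bf q}_n(x_n),{\bf c}_i\big)}
     {\det\big({\bf q}_1(x_1),\dots,{\bf q}_n(x_n),{\bf a}_i\big)},\qquad
{\bf q}_i(t)={\bf a}_it^2+{\bf b}_it+{\bf c}_i,
\end{equation}
where ${\bf a}_i,{\bf b}_i,{\bf c}_i$ are vectors with $n+1$ components. Thus the hyperplane through one point of each of $n$ conics meets them again at the points with parameters $X_i$. The family (\ref{knd}) arises from conics whose planes share a line.

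We deduce this from Theorem \ref{main}, which assumes no symmetry and treats the $n$-dimensional analogues of the subclasses of \cite{ABS}. Both results are similar in form to the theorem of Esterov and Gusev \cite{EG} that a generic sparse polynomial system with one solution reduces to a chain of linear systems. We do not use that theorem.

Section \ref{s2} contains the notation and the facts we need about quadrirational maps. In Section \ref{s3} we construct $2^n$-rational maps from quadrics and prove that the construction is exhaustive. Section \ref{s4} treats the narrow sense, counts moduli and discusses $n=1,2,3$. Section \ref{s5} lists what remains open.

\section{Subclasses and quadrirational slices}\label{s2}

Let $R:(x_1,\dots,x_n)\mapsto(X_1,\dots,X_n)$ be a rational map and $K=\C(x_1,\dots,x_n)$. A \emph{transversal} is a tuple $c$ with $c_i\in\{x_i,X_i\}$, and $\bar c_i$ denotes the other member of the pair. In these terms, $R$ is $2^n$-rational if every transversal generates $K$. The maps $c\mapsto\bar c$ are its companion maps, and the narrow sense means that $\bar c=R(c)$ for every $c$.

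If we give general constant values to the $c_m$ with $m\notin I$, we obtain a $2^{|I|}$-rational map, called a \emph{slice}. For $I=\{j\}$ we call it a \emph{$j$-curve} of $c$. Both $x_j$ and $X_j$ are coordinates on a $j$-curve.

\begin{Def}
Let $n\ge2$ and $d_j\in\{1,2\}$. A $2^n$-rational map is of \emph{subclass} $d=[d_1:\dots:d_n]$ if $\bar c_i$ has degree $d_j$ on the $j$-curves of $c$, for all $c$ and all $i\ne j$. We put $N=d_1+\dots+d_n$.
\end{Def}

By \cite[Section 4]{ABS}, a quadrirational map in which $X_1$ depends on $x_2$ and $X_2$ depends on $x_1$ lies in one of these subclasses. In particular its degrees are at most $2$. Applied to slices, this shows that $[2:\dots:2]$ is the case of maximal degrees among maps in which no degree vanishes.

Let $R$ be of subclass $d$ and write $X_i=f_i/g_i$ in lowest terms. Define the linear spans
\[
U_i=\begin{cases}\langle f_i,g_i\rangle,& d_i=1,\\
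\langle f_i,g_i,x_if_i,x_ig_i\rangle,& d_i=2,\end{cases}
\qquad W=U_1+\dots+U_n .
\]
They lie in the space $\mathcal P$ of polynomials of degree at most $d_j$ in each $x_j$. We regard these as sections of $\mathcal O(d_1,\dots,d_n)$ on $(\CP^1)^n$.

Let $\Gamma\to(\CP^1)^n$ be a smooth projective birational model on which all $x_i,X_i$ are morphisms, with fibre classes $[x_i],[X_i]$. General slices are smooth irreducible subvarieties of $\Gamma$. On $\Gamma$ the system $U_i$ has a fixed part $F_i$ and a base point free moving part, of class
\[
M_i=[X_i]\quad(d_i=1),\qquad M_i=[x_i]+[X_i]\quad(d_i=2).
\]
The divisor $F_i$ is exceptional over $(\CP^1)^n$, and $M_i+F_i\sim\sum_jd_j[x_j]$. On a general slice obtained by fixing some of the $x_m$, the polynomials $f_i,g_i$ stay coprime and $F_i$ restricts to the fixed part of the restricted system. The \emph{degree} of a linear system on a curve is the degree of the moving part of its restriction. \emph{Bilinear} means of degree at most one in each of two variables.

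\begin{prop}\label{two}
Let $n=2$. Then $U_1+U_2$ has degree at most $d_1$ on the curves $X_2={\rm const}$ and at most $d_2$ on the curves $X_1={\rm const}$. Moreover:
\begin{enumerate}
\item[(a)] Let $d_1=2$, and let $f/g$ be in lowest terms and of bidegree $(d_1,d_2)$. If $f/g$ is a quotient of bilinear polynomials in $x_1,X_1$, then $f,g\in U_1$. For $d_2=1$ this applies whenever $f/g$ has degree $1$ on the curves $X_1={\rm const}$.
\item[(b)] If $d_1=d_2=2$, then $M_1\sim M_2$ and $F_1=F_2$.
\item[(c)] If one function of bidegree $(1,1)$ has degree $1$ on the level curves of another, their pencils have exactly one common base point. For $d_1=d_2=1$, the space $U_1+U_2$ consists of all bilinear polynomials vanishing at the common base point of $U_1$ and $U_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Multiplying both bilinear polynomials by $g_1$ writes $f/g$ as a quotient of two elements of $U_1\subset\mathcal P$. By degrees, their common factor is constant. If $d_2=1$, then $x_1,X_1$ generate $K$, and the stated degrees say that $f/g$ has bidegree $(1,1)$ in them. In particular $U_2\subset U_1$ in this case.

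(b) We have $M_1^2=M_2^2=M_1M_2=4$. By the Hodge index theorem $M_1-M_2$ is numerically trivial, hence linearly trivial on the rational surface $\Gamma$. So $F_1-F_2$ is the divisor of a function. This function has no zeros or poles on $\CP^1\times\CP^1$, so it is constant.

(c) Two curves of bidegree $(1,1)$ meet twice. With no common base point the degree would be $2$, and with two it would be $0$. The space $U_1+U_2$ has dimension at least $3$, which gives the last assertion.

The degree bounds follow by intersecting with $M_1$ in cases (a) and (b), and from the common base point in case (c).
\end{proof}

\section{Determinantal $2^n$-rational maps}\label{s3}

Take linear forms $A_i,B_i,C_i,D_i$ on $\C^{N+1}$, for $i=1,\dots,n$. To each variable attach $d_i$ linear equations:
\[
\begin{array}{lll}
d_i=2:& E(x_i):\ A_i=x_iC_i,\ B_i=x_iD_i,& E(X_i):\ A_i=X_iB_i,\ C_i=X_iD_i;\\[1mm]
d_i=1:& E(x_i):\ A_i=x_iB_i,& E(X_i):\ C_i=X_iD_i .
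\end{array}
\]
For $d_i=2$ these are the two rulings of the quadric $A_iD_i=B_iC_i$. For $d_i=1$ they are two pencils of hyperplanes. A transversal $c$ gives a system $E(c)$ of $N$ equations.

\begin{Def}
A map $R$ is \emph{determinantal} of type $d$ if there are such forms and a vector $z\in K^{N+1}$ satisfying all the equations, with every $B_i(z)D_i(z)\neq0$ and every system $E(c)$ of rank $N$.
\end{Def}

We may take for $z$ the vector of signed maximal minors of $E(x)$, and then
\[
X_i=C_i(z)/D_i(z).
\]
Any other transversal determines $z$ up to a factor in the same way, so $R$ is $2^n$-rational.

\begin{prop}\label{constr}
General linear forms define a determinantal map of subclass $d$.
\end{prop}

\begin{proof}
Fix $c$ and $j$, and give general values to the $c_m$ with $m\ne j$. Their equations cut out a general line in $\CP^N$ if $d_j=1$, and a general plane if $d_j=2$. Let $\Lambda$ be this line, or the smooth conic $A_jD_j=B_jC_j$ in this plane. Each of $E(x_j)$ and $E(X_j)$ parametrises $\Lambda$ isomorphically. So $E(c)$ has rank $N$, and the variety $Y\subset\CP^N$ swept out by its solutions is unchanged when $c_j$ is replaced by $\bar c_j$. Hence $Y$ does not depend on $c$.

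For $i\neq j$, the variable $\bar c_i$ is a quotient of two forms that can be chosen independently of the equations of $\Lambda$. For example, if $d_i=2$ and $x_i=t$, then $C_i,D_i$ are independent of $A_i-tC_i$ and $B_i-tD_i$. So $\bar c_i$ has degree $\deg\Lambda=d_j$ on $\Lambda$. Thus all $2n$ variables are nonconstant functions on $Y$, and every transversal is a system of birational coordinates.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a $2^n$-rational map of subclass $d$.
\begin{enumerate}
\item[(a)] If at most two of the $d_j$ equal $1$, then $R$ is determinantal of type $d$.
\item[(b)] For any $d$, the map $R$ is determinantal of type $d$ if and only if its three-dimensional slices of subclass $[1:1:1]$ are determinantal of type $[1:1:1]$.
\item[(c)] Every subclass with at least three $d_j$ equal to $1$ contains a map that is not determinantal of type $d$.
\end{enumerate}
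\end{theorem}

The vector $z$ will be a basis of $W$. We first bound $\dim W$ from both sides.

\begin{lemma}\label{lower}
\begin{enumerate}
\item[(a)] Let $c$ be a transversal and $h_1,\dots,h_n\in K^*$. For general $t\in\C^n$ the sum of the spaces $(c_i-t_i)h_i\langle1,\bar c_i\rangle$ is direct.
\item[(b)] $\dim W\ge N+1$.
\item[(c)] Let $R$ be determinantal of type $d$, and let $z$ be the vector of minors of $E(x)$. Then $(C_i(z),D_i(z))$ is a constant multiple of $(f_i,g_i)$, and the components of $z$ are a basis of $W$. When all $x_m$ except $x_j,x_l$ are fixed, $W$ restricts to a space of dimension at most $d_j+d_l+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restrict a linear relation to the curve $c_m=t_m$, $m\ne i$. Only the $i$-th term survives. Its coefficients vanish, since $\bar c_i$ is nonconstant on the curve.

(b) Take $c=X$ and $h_i=g_i$. By (a) we get $N$ independent elements of $W$ that vanish at the point $X=t$, where $g_1$ does not vanish.

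(c) The components of $z$ lie in $\mathcal P$, and $(C_i(z),D_i(z))=h\,(f_i,g_i)$ for a polynomial $h$. If $d_i=2$, then $x_iC_i(z)=A_i(z)$ and $x_iD_i(z)=B_i(z)$ lie in $\mathcal P$ too. Comparing degrees shows that $h$ is constant. So the $N+1$ components of $z$ span a space containing $W$, and (b) applies. On the slice they satisfy $N-d_j-d_l$ independent linear equations with constant coefficients.
\end{proof}

\begin{lemma}\label{upper}
Let $M$ be a divisor on $\Gamma$. Suppose that, for every $j$, it has degree at most $d_j$ on the $j$-curves of all transversals differing from $x$ in at most one place. Then $h^0(M)\le N+1$. If equality holds, then $h^0(M-[x_i])=d_i$ for all $i$.
\end{lemma}

\begin{proof}
Let $\Gamma_s$ be a general slice $x_1=t_1,\dots,x_s=t_s$, so that $\Gamma_0=\Gamma$ and $\Gamma_n$ is a point. Restriction gives
\[
h^0(\Gamma_{s-1},M)\le h^0(\Gamma_{s-1},M-[x_s])+h^0(\Gamma_s,M).
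\]
Use the coordinates $X_s,x_{s+1},\dots,x_n$ on $\Gamma_{s-1}$. For $j>s$, the function $x_s$ has degree $d_j$ on the $j$-curves of these coordinates, so $M-[x_s]$ has degree at most $0$ there. The quotient of two of its sections is therefore a function of $X_s$ alone. Hence its sections restrict injectively to a general $s$-curve, where the degree is at most $d_s-1$. So $h^0(\Gamma_{s-1},M-[x_s])\le d_s$.

Summing gives the bound. Equality forces $h^0(M-[x_1])=d_1$, and any index can be placed first.
\end{proof}

The hypothesis of this lemma will follow from a statement about three variables.

\begin{prop}\label{three}
Let $n=3$ and $d\neq[1:1:1]$. On a general slice $S=\{x_3={\rm const}\}$ we have $U_3\subset U_1+U_2$. If $(d_1,d_2)=(2,1)$, then $U_2,U_3\subset U_1$ on $S$.
\end{prop}

\begin{proof}
\emph{Case $d_1\ne d_2$.} This is Proposition \ref{two}(a). We use it below with permuted indices.

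\medskip\noindent\emph{Case $d=[1:1:2]$.} By Proposition \ref{two}(c), any two of the pencils $U_i,U_j$ on $S$ have exactly one common base point $p_{ij}$. We must show that $U_3$ vanishes at $p_{12}$. Suppose not. Then $p_{12},p_{13},p_{23}$ are distinct, and none is a base point of all three pencils. As $x_3$ varies, they trace three curves in $(\CP^1)^3$.

We claim that $x_1$ and $x_2$ are constant on these curves. Suppose that $x_2$ is not constant on one of them. Then a general slice $x_2={\rm const}$ contains a general point $p$ of that curve. On this slice $U_1,U_2\subset U_3$, by the first case. If $p$ is of type $p_{13}$ or $p_{23}$, then $U_3$ vanishes at $p$, hence so do $U_1$ and $U_2$, which was excluded. If $p$ is of type $p_{12}$, then $(x_3,X_3)$ is regular at $p$. Its value there is a common base point of $X_1$ and $X_2$, written as quotients of bilinear polynomials in the coordinates $x_3,X_3$ of the slice. So $X_2$ has degree at most $1$ on the $3$-curves $X_1={\rm const}$, contrary to $d_3=2$. The argument for $x_1$ is the same.

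Two base points of a bilinear pencil without fixed component differ in both coordinates. After constant M\"obius transformations we may therefore take $p_{12}=(\infty,\infty)$, $p_{13}=(0,0)$ and $p_{23}=(1,1)$. Put $y=x_1/x_2$. Then $X_1=\mu(y)$, where $\mu$ is a M\"obius transformation over $\C(x_3)$. Up to such transformations, $x_1,X_2,X_3$ are
\[
yx_2,\qquad \frac{yx_2-1}{x_2-1},\qquad \frac{y(x_2-1)}{yx_2-1}.
\]
In the coordinates $(y,x_2)$ their pairwise common base points are $(\infty,0)$, $(0,\infty)$ and $(1,1)$. These are distinct, so the claim applies to the companion map with arguments $(X_1,x_2,x_3)$. It shows that $\mu(\infty),\mu(0),\mu(1)$ are constant. Then $X_1$ does not depend on $x_3$, a contradiction.

\medskip\noindent\emph{Case $d_1=d_2=2$.} Put $Z=F_2-F_1\sim M_1-M_2$. By Proposition \ref{two}(b) we have $Z|_S=0$, so $x_3$ is constant on each component of $Z$. Let $S'$ be a general slice $X_3=\tau$. The same proposition gives $Z|_{S'}={\rm div}\,\varphi$ for a function $\varphi$ on $S'$. We show that $\varphi$ is constant, in three subcases.

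\smallskip
(i) \emph{Suppose that $U_2\subset U_1$ on the slices $x_2={\rm const}$, and $U_1\subset U_2$ on the slices $x_1={\rm const}$.} By the first case, this holds if $d_3=1$. The restriction of $Z$ to a general slice $x_2={\rm const}$ is then effective. Its degree on the $1$-curves $\{x_2,X_3\ {\rm constant}\}$ is $2-2=0$, so $\varphi$ is constant along these curves. Exchanging the indices $1$ and $2$, it is also constant along the curves $\{x_1,X_3\ {\rm constant}\}$. So $\varphi$ is constant.

\smallskip
(ii) \emph{Suppose that $d_3=2$ and the general fibre of $(x_3,X_3)$ is irreducible.} Since ${\rm div}\,\varphi$ lies in fibres of $x_3$, we have $\varphi=\psi(x_3)$ for a rational function $\psi$. Let $\xi$ be one of the finitely many values of $x_3$ on $Z$, and let $\Pi\subset\Gamma$ be the strict transform of the plane $x_3=\xi$. It is not exceptional, so it is not a component of $Z$.

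On a general slice $x_2={\rm const}$, the surface $\Pi$ cuts out a curve along which $x_1$ varies. As $M_1\sim M_3$ on that slice, $X_3$ varies along this curve too. So the general $S'$ meets $\Pi$ in a curve not contained in $Z$, and $\psi$ has no zero or pole at $\xi$. Hence $\psi$ is constant.

\smallskip
(iii) \emph{Suppose that $d_3=2$ and the general fibre of $(x_3,X_3)$ is reducible.} We reduce this to (i). The algebraic closure $K_0$ of $\C(x_3,X_3)$ in $K$ is now a proper extension. For each $y\in\{x_1,X_1,x_2,X_2\}$ we have $[K:\C(x_3,X_3,y)]=2$, so $K=K_0(y)$. Hence
\[
x_1=\mu(x_2),\qquad X_1=\nu(x_2),\qquad X_2=\nu'(x_1),\qquad \mu,\nu,\nu'\in{\rm PGL}_2(K_0).
\]
Let $T$ be the normalisation of $\CP^1\times\CP^1$ in $K_0$, and $L$ the pullback of $\mathcal O(1,1)$ to $T$. A general slice $\Sigma_t=\{x_2=t\}$ maps birationally onto $T$. Since $M_1\sim M_3$ on $\Sigma_t$, the functions $x_1$ and $X_1$ are constant on the contracted curves. They descend to morphisms $\mu(t),\nu(t):T\to\CP^1$ with connected fibres, whose fibre classes add up to $L$.

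There are only countably many numerical classes on $T$. Two such morphisms with numerically equivalent fibres differ by a M\"obius transformation. So there are two of them, $u$ and $v$, with classes adding up to $L$, such that $\mu(t)\in\C(u)$ and $\nu(t)\in\C(v)$ for infinitely many $t$. Three values determine a M\"obius transformation, so $\mu$ is defined over $\C(u)$ and $\nu$ over $\C(v)$.

Exchanging the indices $1$ and $2$ gives another such pair $u',v'$, with $\mu^{-1}$ defined over $\C(u')$ and $\nu'$ over $\C(v')$. As $\mu$ is nonconstant, $\C(u)$ and $\C(u')$ share a nonconstant element. Both fields are algebraically closed in $K_0$, so they coincide. Then $v$ and $v'$ have the same class, and $\C(v)=\C(v')$.

On a general $\Sigma_t$ the function $X_1=\nu(t)$ has connected fibres, so it generates $\C(v)$. Therefore $X_2=\nu'(x_1)$ is, on $\Sigma_t$, a rational function of $x_1,X_1$, of degree one in $x_1$. It has degree one in $X_1$ as well, since $X_1$ and $X_2$ both have degree $2$ on the $3$-curves of $x$. Proposition \ref{two}(a) gives $U_2\subset U_1$ on $\Sigma_t$. By symmetry the hypothesis of (i) holds.

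\smallskip
Thus $F_1=F_2$ on $S'$ in all subcases. The restriction of $U_1+U_2$ to $S'$ then embeds in $H^0(S',M_1)$, which has dimension at most $5$ by Lemma \ref{upper}.

On the other hand, $\dim(U_1+U_2)\ge6$. Otherwise $\dim (U_1\cap U_2)\ge3$. Three independent bilinear polynomials define a dominant map to $\CP^2$, so $x_2$ would be algebraic over $\C(x_1,X_1)$. This is impossible because $X_1$ depends on $x_3$.

So some nonzero $w\in U_1+U_2$ vanishes on $S'$. It is divisible by $f_3-\tau g_3$, and by degrees the quotient depends on $x_3$ alone. Taking two values of $\tau$ and restricting to a general $S$ gives $f_3,g_3\in U_1+U_2$ on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A slice of a determinantal map is determinantal: restrict the forms to the solution space of the fixed equations. Conversely, suppose that all slices of subclass $[1:1:1]$ are determinantal. In (a) there are no such slices. By Lemma \ref{lower}(b),(c), the inclusion $U_3\subset U_1+U_2$ of Proposition \ref{three} holds for them too.

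Fix all $x_m$ except $x_j,x_l$. Applying this inclusion to the three-dimensional slices with indices $j,l,i$, for every other $i$, we see that $W$ has the same restriction as $U_j+U_l$. By Proposition \ref{two}, $W$ has degree at most $d_j$ on the $j$-curves of the transversal in which $X_l$ replaces $x_l$. The same holds on the $j$-curves of $x$, since $W\subset\mathcal P$.

Blow up $\Gamma$ so that the moving part $M$ of $W$ is base point free. Lemmas \ref{lower}(b) and \ref{upper} give $\dim W=h^0(M)=N+1$. For $d_i=1$ they also give a nonzero section of $M-[x_i]$, that is, an element $e_i\ne0$ with $e_i,x_ie_i\in W$. Let $z$ be a basis of $W$ and define the forms by
\[
(A_i,B_i,C_i,D_i)(z)=\begin{cases}(x_if_i,\ x_ig_i,\ f_i,\ g_i),& d_i=2,\\
(x_ie_i,\ e_i,\ f_i,\ g_i),& d_i=1.\end{cases}
\]
All the equations hold. For general constant values $t_i$ of the $c_i$, the equations $E(c_i)$ correspond to $d_i$ independent elements of a space $(c_i-t_i)h_i\langle1,\bar c_i\rangle$, with $h_i=g_i$ or $e_i$. So $E(c)$ has rank $N$ by Lemma \ref{lower}(a). This proves (a) and (b).

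For (c), let $d_1=d_2=d_3=1$. Take the variety $Y$ of Proposition \ref{constr} for the type $[1:1:d_4:\dots:d_n]$, and keep only its variables with indices $4,\dots,n$. Let $\ell_0,\dots,\ell_3$ be general linear forms, divided by a fixed form so as to be functions on $Y$. With a new variable $s$, put
\[
x_i=s\,\ell_0\ell_i,\qquad X_i=s\,\ell_j\ell_l,\qquad \{i,j,l\}=\{1,2,3\}.
\]
These six functions correspond to the edges of a tetrahedron. In any transversal, the edges $c_1,c_2,c_3$ share a vertex or bound a face, so their ratios give the ratios of three of the $\ell_a$. These two linear equations, together with $E(c_4),\dots,E(c_n)$, determine the point of $Y$ and then $s$. So every transversal generates $\C(Y)(s)$.

As in Proposition \ref{constr}, a $j$-curve projects birationally onto a curve of degree $d_j$ in $Y$. On it, each $\bar c_i$ with $i\neq j$ is a quotient of two linear forms with no common zero on the curve. For $i\le3$ this is seen directly: for instance, if $x_1,x_2$ are fixed, then $X_1$ and $X_2$ are constant multiples of $\ell_3/\ell_0$, and the other cases follow by the symmetry of the tetrahedron. So the map is of subclass $d$.

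Once $x_4,\dots,x_n$ are fixed, the point of $Y$ lies in a plane, where $\ell_0=\lambda_1\ell_1+\lambda_2\ell_2+\lambda_3\ell_3$ with all $\lambda_i\ne0$. This gives
\begin{equation}\label{star}
X_i=x_jx_l/\rho,\qquad \rho=\lambda_1x_1+\lambda_2x_2+\lambda_3x_3 .
\end{equation}
With $x_3$ fixed as well, the restriction of $W$ contains the four independent polynomials $x_1,x_2,x_1x_2,\rho$. By Lemma \ref{lower}(c) the map is not determinantal of type $d$.
\end{proof}

Up to scalings, (\ref{star}) is the classical star--triangle transformation of electrical networks; see \cite{Ka} for its role in three-dimensional integrability.

\section{$2^n$-rational maps in the narrow sense}\label{s4}

The induction below needs an arbitrary ground field $k$ of characteristic zero, so now $K=k(x_1,\dots,x_n)$. The condition $\bar c=R(c)$ for all $c$ is equivalent to the following: for each $i$ there is a $k$-automorphism $\sigma_i$ of $K$ that exchanges $x_i$ with $X_i$ and fixes the other $2n-2$ variables. We call $R$ \emph{irreducible} if there is no nonempty proper subset $I$ such that the $X_i$, $i\in I$, depend only on the $x_i$, $i\in I$.

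For vectors ${\bf a}_i,{\bf b}_i,{\bf c}_i\in k^{n+1}$ put $\Delta({\bf v})=\det({\bf q}_1(x_1),\dots,{\bf q}_n(x_n),{\bf v})$. We call (\ref{conic}) a \emph{conic map} over $k$ if, for every $i$, we have $\Delta({\bf a}_i)\ne0$ and $X_i$ depends on $x_i$. For $n=2$ this is the construction of \cite{ABS}. The next proof follows the idea of \cite{KND}, with the hyperplane $\Delta=0$ in place of the invariant $H$.

\begin{prop}\label{conicprop}
A conic map is $2^n$-rational in the narrow sense. General vectors define an irreducible conic map.
\end{prop}

\begin{proof}
The roots of $\Delta({\bf q}_i(t))$ are $x_i$ and $X_i$. Work over $K_i=k(x_m:m\ne i)$, modulo the span of the ${\bf q}_m(x_m)$ with $m\neq i$. Then ${\bf q}_i$ becomes a pair $(P,Q)$ of polynomials of degree at most $2$, and $\Delta({\bf q}_i(t))$ is proportional to $P(x_i)Q(t)-Q(x_i)P(t)$.

A common root of $P$ and $Q$ would be $X_i$, which would then lie in $K_i$. Also $\Delta({\bf a}_i)\neq0$, so $P$ or $Q$ has degree $2$. Hence $\theta_i=P(x_i)/Q(x_i)$ has degree $2$, and $\sigma_i:x_i\mapsto X_i$ is the nontrivial automorphism of $K$ over $K_i(\theta_i)$. The hyperplane $\Delta=0$ is defined over $K_i(\theta_i)$. So $\sigma_i$ fixes every product $x_jX_j$, and therefore $X_j$ for $j\ne i$.

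For general vectors each $\theta_i$ has degree $2$, and for $j\ne i$ the images of ${\bf a}_j,{\bf c}_j$ in the above quotient are independent. Then $X_j$ is a nonconstant M\"obius function of $\theta_i$.
\end{proof}

\begin{theorem}\label{narrow}
A map $R$ is $2^n$-rational in the narrow sense over $k$ if and only if there is a partition $I_1,\dots,I_r$ of $\{1,\dots,n\}$ with the following property. Put
\[
k_1=k,\qquad k_{s+1}=k_s(x_i+X_i,\ x_iX_i: i\in I_s).
\]
Then each block $(x_i)_{i\in I_s}\mapsto(X_i)_{i\in I_s}$ is a conic map over $k_s$, or the identity in one variable. In particular, for $n\ge2$ every irreducible map in the narrow sense is a conic map.
\end{theorem}

\begin{proof}
Let $R$ be $2^n$-rational in the narrow sense. If $n=1$ and $X_1\ne x_1$, the fixed field of $\sigma_1$ is generated by a function $P/Q$ of degree $2$, and we take ${\bf q}_1=(P,Q)$.

\emph{Step 1: $n\ge2$ and every $X_i$ depends on every $x_j$.} For $i\ne j$, the degree of $X_i$ in $x_j$ is even, because $\sigma_j$ fixes $X_i$. It is at most $2$ by the bound of \cite{ABS} recalled in Section \ref{s2}. So $R$ is of subclass $[2:\dots:2]$, and $\dim W=2n+1$ by Theorem \ref{main} and Lemma \ref{lower}(c). These facts and Lemma \ref{lower}(a) hold over $k$: the coefficients of $R$ generate a field that embeds in $\C$, and degrees and dimensions are unchanged by field extension.

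Fix $l$, and write the fixed field of $\sigma_l$ as $K_l(P/Q)$, with $P/Q$ of degree $2$ in $x_l$. Suppose that two polynomials of degree at most $2$ in $x_l$ have a quotient that is $\sigma_l$-invariant and not in $K_l$. This quotient is a M\"obius function of $P/Q$, so both polynomials lie in the $K_l$-span of $P,Q$. This applies to $(f_i,g_i)$ for $i\ne l$. It also applies to at least one of the pairs $(g_l(x_l+X_l),g_l)$ and $(g_lx_lX_l,g_l)$. Hence every $g_i/g_1$ is fixed by every $\sigma_l$.

Let $W^+\subset W$ be the span of the elements
\begin{equation}\label{abc}
{\bf a}_i=g_i,\qquad {\bf b}_i=-g_i(x_i+X_i),\qquad {\bf c}_i=g_ix_iX_i .
\end{equation}
The space $W/g_1$ is spanned by the invariant space $W^+/g_1$ and the $n$ elements $(x_i-X_i)g_i/g_1$. The latter transform by distinct nontrivial characters of $\langle\sigma_1,\dots,\sigma_n\rangle$. So $\dim W^+=n+1$, and we identify $W^+$ with $k^{n+1}$.

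For $t\in k$ we have ${\bf q}_i(t)=g_i(x_i-t)(X_i-t)$. By Lemma \ref{lower}(a) the vectors ${\bf q}_i(t_i)$ are independent for general $t_i$, so $\Delta\ne0$. The inclusion $W^+\subset K$ extends to a $K$-linear form on $W^+\otimes K$. This form vanishes on all the ${\bf q}_i(x_i)$, so it is proportional to $\Delta$. Hence $\Delta({\bf a}_i)\neq0$ and $\Delta({\bf c}_i)/\Delta({\bf a}_i)=x_iX_i$, which is (\ref{conic}).

\emph{Step 2: the general case.} Let $I(i)$ be the set of $j$ such that $X_i$ depends on $x_j$; it contains $i$. Take $j\in I(i)$ with $j\ne i$, and $l\notin I(i)$. Differentiating $\sigma_j(X_i)=X_i$ with respect to $x_l$ gives
\[
\sigma_j\Big(\frac{\partial X_i}{\partial x_j}\Big)\,\frac{\partial X_j}{\partial x_l}=0 .
\]
So $I(j)\subset I(i)$. Let $I_1$ be a minimal set of the form $I(i)$. Then $I(j)=I_1$ for all $j\in I_1$, and this block is covered by Step 1 or by the case $n=1$.

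Let $m$ be the number of $i\in I_1$ with $X_i\ne x_i$. The $\sigma_i$, $i\in I_1$, generate a group of order $2^m$. It fixes $k_2(x_j:j\notin I_1)$, over which $K$ has degree at most $2^m$, so this is its fixed field. This field contains the $X_j$ with $j\notin I_1$, and the corresponding $\sigma_j$ act on it over $k_2$. So the remaining variables form a map in the narrow sense over $k_2$, and we conclude by induction.

\emph{Step 3: the converse.} Use Proposition \ref{conicprop} and induction on $r$. The involutions of the first block, extended by fixing the other $x_j$, fix $k_2$ and hence all later $X_j$. The involutions of the later blocks fix $k_2$, so they extend to $K$ fixing the variables of the first block.
\end{proof}

For a conic map, a general quotient $\Delta({\bf v})/\Delta({\bf v}')$ has degree $2$ in each variable and is fixed by every $\sigma_i$. So for $n\ge2$ every irreducible map in the narrow sense is a Tsuda map, in the terminology of \cite{KND}.

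To recover (\ref{knd}), span $\C^{n+1}$ by vectors ${\bf e},{\bf e}',{\bf w}_1,\dots,{\bf w}_n$ with the single relation $\alpha_0{\bf e}-\gamma_0{\bf e}'+\sum{\bf w}_i=0$, and put
\[
{\bf q}_i(t)=(\alpha_i{\bf e}-\gamma_i{\bf e}')t^2-{\bf w}_it+\beta_i{\bf e}-\delta_i{\bf e}'.
\]
Summing the equations $\Delta({\bf q}_i(x_i))/x_i=0$ gives $\Delta({\bf e}')/\Delta({\bf e})=H$, and (\ref{conic}) becomes (\ref{knd}). The planes of these conics share the line $\langle{\bf e},{\bf e}'\rangle$.

\begin{corollary}\label{moduli}
Let $k=\C$ and $n\ge3$.
\begin{enumerate}
\item[(a)] A map of subclass $[2:\dots:2]$ determines its $n$ quadrics of rank four in $\CP^{2n}$ up to a projective transformation. Up to M\"obius transformations of the $2n$ variables, these maps have $4n^2-7n$ moduli.
\item[(b)] An irreducible map in the narrow sense determines its $n$ conics in $\CP^n$ up to a projective transformation. Up to conjugation by M\"obius transformations of the $n$ factors, these maps have $2n^2-3n$ moduli. The maps (\ref{knd}) have at most $3n-2$.
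\end{enumerate}
\end{corollary}

\begin{proof}
Uniqueness in (a) is Lemma \ref{lower}(c), and the rank is four because $\dim U_i=4$. A quadric $A_iD_i-B_iC_i$ determines its $2\times2$ matrix up to transposition and up to row and column operations. These operations are the M\"obius transformations of $x_i$ and $X_i$.

In (b), the three polynomials (\ref{abc}) are coprime and reach degree $2$ in every variable. So in any presentation (\ref{conic}), the values of $\Delta$ on the coefficients of ${\bf q}_i$ are a constant multiple of (\ref{abc}). Thus $\Delta$ identifies $\C^{n+1}$ with $W^+$, and the given conics with those of Step 1. Conjugation reparametrises the conics.

By Propositions \ref{constr} and \ref{conicprop}, general configurations occur in both cases. A quadric of rank four in $\CP^{2n}$ has $8n-3$ parameters, and a conic in $\CP^n$ has $3n-1$. Subtracting the dimension of the projective group gives
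\[
n(8n-3)-(4n^2+4n)=4n^2-7n,\qquad n(3n-1)-(n^2+2n)=2n^2-3n,
\]
provided that general stabilisers are finite. By semicontinuity, one example suffices.

Take coordinates $t_1,u_1,v_1,\dots,u_n,v_n$, put $t_0=\sum u_i$, and consider the forms $v_i^2-u_i^2+r_i(t_0,t_1)$ with general binary quadratic forms $r_i$. A connected group preserving them up to factors preserves each space $\langle t_0,t_1,u_i,v_i\rangle$. It therefore preserves their intersection $\langle t_0,t_1\rangle$, its orthogonal complements $\langle u_i,v_i\rangle$, and each $r_i$ up to a factor. So it acts on $\langle t_0,t_1\rangle$ by scalars, which we normalise to $1$. Then it fixes each $u_i$, because $t_0=\sum u_i$, and hence each $v_i$. Omitting the $v_i$ gives the same conclusion for $n$ forms of rank three in $n+1$ variables, which are the duals of $n$ conics.

Finally, $H$ has $4n+2$ coefficients. Four are absorbed by linear changes of its numerator and denominator, and $n$ by scalings of the variables.
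\end{proof}

\subsection{$n=1$. The birational case}
The conic maps are exactly the M\"obius involutions other than the identity. In Theorem \ref{narrow} they occur as blocks of size one, with coefficients that are rational functions of the invariants of the earlier blocks.

\subsection{$n=2$. The quadrirational case}
Theorem \ref{main} realises the subclasses $[1:1]$, $[1:2]$ and $[2:2]$ by four pencils of lines in $\CP^2$, by a quadric and two pencils of planes in $\CP^3$, and by two quadrics in $\CP^4$. The two main formulas of Corollary \ref{moduli} both give $2$ at $n=2$. This agrees with the result of \cite{ABS} that every map of subclass $[2:2]$ is M\"obius equivalent to a conic map. By Corollary \ref{moduli}, the analogous statement is false for every $n\geq3$.

\subsection{$n=3$. The octarational case}
Here subclass $[2:2:2]$ has $15$ moduli, the irreducible maps in the narrow sense have $9$, and the family (\ref{knd}) has at most $7$. A simple example is defined by
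\[
x+X=yY,\qquad y+Y=zZ,\qquad z+Z=xX,
\]
that is,
\[
X=\frac{x+y^2+yz^2}{xyz-1},\qquad Y=\frac{y+z^2+zx^2}{xyz-1},\qquad Z=\frac{z+x^2+xy^2}{xyz-1}.
\]
The defining equations are symmetric in each pair, so the map is octarational in the narrow sense. After division by $xyz-1$, the space $W^+$ has the basis $1,xX,yY,zZ$. The planes of the three conics are $\langle1,xX,yY\rangle$, $\langle1,yY,zZ\rangle$ and $\langle1,zZ,xX\rangle$. They share only a point, so the map is not M\"obius conjugate to any map (\ref{knd}).

\section{Conclusions}\label{s5}

Theorem \ref{narrow} lists all $2^n$-rational maps in the narrow sense. Theorem \ref{main} describes all maps in the subclasses with at most two degrees equal to $1$, including $[2:\dots:2]$.

For the other subclasses we have only a criterion, and a full list would require the exceptional maps of subclass $[1:1:1]$, such as (\ref{star}). Outside the narrow sense we have not treated maps that belong to no subclass. The question in \cite{KND} of which maps solve the tetrahedron or higher simplex equations is not addressed here. For irreducible maps in the narrow sense, it is now a question about configurations of parametrised conics.

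\end{document}
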